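# Sharp tails for the hitting time of an arbitrary local pattern in the symmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$ be the first time the stationary symmetric simple exclusion process on $\mathbb Z^d$ enters a given local event, and let $\lambda(\rho)$ be the principal Dirichlet eigenvalue at density $\rho$. For $d\ge5$ and every local event, we prove that $e^{\lambda t}P(\tau>t)$ has a positive limit and that the Yaglom limit exists in $L^2$. For $d=3,4$, every increasing local event and every density, we find the leading correction to exponential decay. It is $\exp(-(c+o(1))\sqrt t)$ for $d=3$ and $t^{-c+o(1)}$ for $d=4$, where $c>0$ is an explicit multiple of $\rho(1-\rho)\lambda'_+(\rho)^2$.

## 1. Introduction

In the symmetric simple exclusion process (SSEP) $\{\eta_t\}$ on $\{0,1\}^{\mathbb Z^d}$, each nearest-neighbor bond $b$ exchanges the values at its endpoints at rate 1. We write $T^b$ for this exchange and for its action on functions. Throughout, $d\ge3$, and the initial law is the Bernoulli product measure $\nu=\nu_\rho$, with $0<\rho<1$.

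A *pattern* is an event $\mathcal A$, with $0<\nu(\mathcal A)<1$, that depends only on the sites of a finite set $\Lambda$. The standard examples are the increasing events $\{\sum_\Lambda\eta(x)\ge k\}$. Let $\tau$ be the hitting time of $\mathcal A$, and let $T_t(\nu)$ be the law of $\eta_t$ given $\{\tau>t\}$. The killed semigroup $\bar S_tf(\eta)=E_\eta[f(\eta_t);\tau>t]$ is self-adjoint in $L^2(\nu)$. Its norm is $e^{-\lambda t}$, where

$$\lambda=\lambda(\rho)=\inf\{\mathcal E(f):\|f\|=1,\ f|_{\mathcal A}=0\},\qquad \mathcal E(f)=\tfrac12\sum_b\|f-T^bf\|^2 .$$

Hence $e^{\lambda t}P_\nu(\tau>t)\le1$, and the problem is to find the behavior of this quantity. To our knowledge, the sharp results available for SSEP concern two patterns.

**Fact 1.1** ([3], [4]). Let $d\ge5$. Suppose that $\mathcal A=\{\eta(0)=1\}$, or that $\mathcal A=\{\eta(0)=\eta(0')=1\}$ for a neighbor $0'$ of $0$ and the rate of the bond $(0,0')$ is raised to at least $2d-1$. Then there is a probability density $u\in L^2(\nu)$ such that $\bar S_tu=e^{-\lambda t}u$ and, as $t\to\infty$,

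$$\frac{dT_t(\nu)}{d\nu}\to u\ \text{ in }L^2(\nu),\qquad e^{\lambda t}P_\nu(\tau>t)\to\frac1{\int u^2d\nu}.\tag{1.1}$$

The first case is due to Asselah and Ferrari [4]. The second follows from Proposition 1.4 of Asselah and Dai Pra [3], who leave the uniqueness of $u$ open. Both proofs bound $T_t(\nu)$ stochastically, and use that certain hitting probabilities of the random walk are small. General increasing patterns have been treated for asymmetric zero-range processes [1] and for independent walks [5]. Quasi-stationary measures for SSEP in $d\ge3$ are constructed in [2], and [10] computes the exponential rate for a large empty ball by macroscopic fluctuation theory.

Our first result removes the restrictions on the pattern and on the rates. Call $\mathcal A$ *irreducible* if each measurable subset of $\mathcal A^c$ that is a.s. stable under the exchanges not leading into $\mathcal A$ has measure $0$ or $\nu(\mathcal A^c)$.

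**Theorem 1.2.** *Let $d\ge5$. For every pattern and every density, $\lambda>0$, and (1.1) holds for a probability density $u\in L^2(\nu)$ with $\bar S_tu=e^{-\lambda t}u$.*

*If $\mathcal A$ is irreducible, then $\lambda$ is a simple eigenvalue, $u>0$ a.s. on $\mathcal A^c$, and $u\,d\nu$ is the only quasi-stationary measure with a density in $L^2(\nu)$. The pattern $\{\sum_\Lambda\eta(x)\ge k\}$ is irreducible whenever $\mathbb Z^d\setminus\Lambda$ is connected.*

Thus Hypotheses $(\mathcal H)$ of [3] hold for all irreducible patterns. So does the description of the conditioned trajectories in Propositions 1.8 and 1.9 of that paper.

Our second result concerns the remaining transient dimensions. Let $p_s(x)$ be the kernel of the random walk that crosses each bond at rate 1, and set

$$\ell(t)=\int_0^\infty(s\wedge t)\,p_s(0)\,ds\ \sim\ \begin{cases}\sqrt t/(2\pi^{3/2}),&d=3,\\ (\log t)/(16\pi^2),&d=4.\end{cases}$$

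**Theorem 1.3.** *Let $d\in\{3,4\}$. The function $\lambda(\cdot)$ has right and left derivatives $\lambda'_+\le\lambda'_-$ everywhere, and they agree outside a countable set.*

(i) *If $\mathcal A$ is increasing, then at every density $\lambda'_+(\rho)\ge\lambda(\rho)/\rho>0$ and*

$$\log P_\nu(\tau>t)=-\lambda(\rho)\,t-\big(\rho(1-\rho)\lambda'_+(\rho)^2+o(1)\big)\,\ell(t).\tag{1.2}$$

(ii) *For an arbitrary pattern, (1.2) holds if $\lambda'_+(\rho)\ge0$, and it holds with $\lambda'_-$ in place of $\lambda'_+$ if $\lambda'_-(\rho)\le0$. In all cases, $\log P_\nu(\tau>t)=-\lambda t+O(\ell(t))$.*

In particular, for $d=3,4$, (1.1) fails for every increasing pattern. The correction in (1.2) is an interacting analogue of the second term in Spitzer's expansion of the mean volume of the Wiener sausage [11].

**Remark 1.4.** The proofs allow arbitrary positive rates on the bonds contained in $\Lambda$, since the corresponding exchanges commute with the operators $a(\gamma^\circ)$, $a(\mathbb 1_\Lambda)$ and $U_s$ used below. This covers the modified dynamics of [3]. We do not obtain the stochastic bounds of [3, 4] for general patterns; our proof bypasses them. Nor do we identify the constant in (1.2) when $\lambda'_+<0<\lambda'_-$, which cannot occur for monotone patterns.

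Section 2 sets up the method, and Section 3 studies the dependence on $\rho$. The main estimate is in Section 4. It borrows two devices from the study of massless quantum fields: the addition of a small mass, and the pull-through formula (see [7, 8, 9]). The additional work lies in controlling the term produced by the exclusion rule. Theorem 1.2 is proved in Section 5. Theorem 1.3 is proved in Section 6, by a complex, time-dependent variant of Davies' conjugation method [6] and the three-circles theorem. Random walk estimates are collected in the Appendix.

## 2. The operator method

Constants $c,C$ depend only on $d,\rho,\mathcal A$, unless a subscript indicates otherwise. We write $|x|$ for the sup norm, $\Lambda_R=[-R,R]^d$ and $\chi=\rho(1-\rho)$. Each bond is given an orientation $b=(x,y)$. For $\gamma:\mathbb Z^d\to\mathbb C$, put

$$\nabla_b\gamma=\gamma(x)-\gamma(y),\qquad\Delta\gamma(x)=\sum_{y\sim x}(\gamma(y)-\gamma(x)),\qquad\gamma^\circ=\gamma\mathbb 1_{\Lambda^c}.$$

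### 2.1. Commutators

We work in complex $L^2(\nu)$, with scalar product linear in the second variable, and use the classical representation of SSEP as a spin system. Let $\sigma_x=(\eta(x)-\rho)/\sqrt\chi$. The products $\sigma_S=\prod_{x\in S}\sigma_x$, for $S$ finite, form an orthonormal basis, which each $T^b$ permutes. Define

$$a_x\sigma_S=\mathbb 1_{\{x\in S\}}\sigma_{S\setminus x},\qquad n_x=a_x^*a_x .$$

If $E_x$ denotes integration over $\eta(x)$, then $f=E_xf+\sigma_xa_xf$. Operators at distinct sites commute. For $\gamma\in\ell^1$, write $a(\gamma)=\sum\gamma(x)a_x$ and $a^*(\gamma)=\sum\gamma(x)a_x^*$.

Set $h_b=1-T^b$, $H_0=\sum_bh_b$ and $\mathcal E_b(f)=\langle f,h_bf\rangle=\frac12\|h_bf\|^2$. Let $\Pi$ be multiplication by $\mathbb 1_{\mathcal A^c}$, and let $L^2_{\mathcal A}$ be its range. Then $\bar S_t=e^{-tH}\Pi$, where $H=\Pi H_0\Pi$ acts on $L^2_{\mathcal A}$. Only finitely many $h_b$ fail to commute with $\Pi$, so the local functions in $L^2_{\mathcal A}$ form a core for $H$. On $L^2_{\mathcal A}$ we use the nonnegative form

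$$\mathcal E_\lambda(f)=\mathcal E(f)-\lambda\|f\|^2 .$$

For $b=(x,y)$ we have $a_y=T^ba_xT^b$. Together with Hardy's inequality (A.1), this gives

$$\big(\|a_xf\|-\|a_yf\|\big)^2\le2\mathcal E_b(f),\qquad\sum_x\frac{\|a_xf\|^2}{(1+|x|)^2}\le C\mathcal E(f).\tag{2.1}$$

For $f\in L^2_{\mathcal A}$, the Cauchy–Schwarz inequality gives $\|\prod_{x\in\Lambda}E_xf\|^2\le\nu(\mathcal A^c)\|f\|^2$. Hence $\nu(\mathcal A)\|f\|^2\le\sum_{x\in\Lambda}\|a_xf\|^2$, and (2.1) shows that $\lambda>0$.

A computation on $1,\sigma_x,\sigma_y,\sigma_x\sigma_y$ gives

$$[a_x,h_b]=-[a_y,h_b]=a_x-a_y-V_b,\qquad V_b=2(a_y^*-a_x^*)a_xa_y .$$

Since $h_bV_b=2V_b$,

$$|\langle f',V_bf\rangle|\le2\,\mathcal E_b(f')^{1/2}\|a_xa_yf\|.\tag{2.2}$$

Introduce the bounded operators

$$V(\gamma)=\sum_b\nabla_b\gamma\,V_b,\qquad Q_x=[H_0,a_x],\qquad Q=\sum_{x\in\Lambda}Q_x .$$

Summation by parts yields

$$[a(\gamma^\circ),H_0]=a(-\Delta\gamma)-V(\gamma)+\sum_{x\in\Lambda}\gamma(x)Q_x.\tag{2.3}$$

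Note that $a(\gamma^\circ)$ commutes with $\Pi$.

### 2.2. Localization of the energy

Let $\mathcal E^R=\sum_{b\subset\Lambda_R}\mathcal E_b$.

**Lemma 2.1.** *For large $R$ and every $f\in L^2_{\mathcal A}$ of finite energy,*

$$\mathcal E^R(f)\ge\lambda\|f\|^2-\frac{C}{\log R}\,\mathcal E(f).$$

*Proof.* We may take $f$ local and nonnegative. Fix $R_0\ge1$ with $\Lambda\subset\Lambda_{R_0}$, and set

$$\xi(x)=1\wedge\frac{\log^+(|x|/R_0)}{\log(R/R_0)},\qquad\mathsf M=\prod_x\big(1-\xi(x)^2+\xi(x)^2E_x\big).$$

The function $\tilde f=(\mathsf Mf^2)^{1/2}$ lies in $L^2_{\mathcal A}$ and has the same norm as $f$. We use the fact that Markov operators contract the Hellinger distance $\|\sqrt\varphi-\sqrt{\varphi'}\|$.

Let $b$ have endpoints $x,y$, with $\xi(x)\le\xi(y)$. Define $f^b$ in the same way as $\tilde f$, after raising $\xi(x)$ to $\xi(y)$. The modified operator commutes with $T^b$, so $\|h_bf^b\|\le\|h_bf\|$. If $b\not\subset\Lambda_R$, then $\xi(y)=1$ and $h_bf^b=0$.

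Next, put $\varphi_s=(1-s^2)f^2+s^2E_xf^2$. Pointwise,

$$|\partial_s\sqrt{\varphi_s}|\le\frac{|f^2-E_xf^2|}{(E_xf^2)^{1/2}}\le C|a_xf|.$$

Contraction at the sites other than $x$ then gives $\|\tilde f-f^b\|\le C|\nabla_b\xi|\,\|a_xf\|$. Since $|\nabla_b\xi|\le C/((1+|x|)\log R)$, Minkowski's inequality and (2.1) imply

$$\sqrt\lambda\,\|f\|\le\mathcal E(\tilde f)^{1/2}\le\mathcal E^R(f)^{1/2}+\frac C{\log R}\mathcal E(f)^{1/2}.$$

Squaring proves the lemma. □

### 2.3. An entropy bound

For $\alpha\in\ell^1$, let $e(\alpha)=\prod_x(1+\alpha(x)\sigma_x)$.

**Lemma 2.2.** *Let $\alpha\in\ell^1$ be real, with $\|\alpha\|_\infty\le\sqrt\chi/2$. For every real local unit vector $f\in L^2_{\mathcal A}$,*

$$\log\frac{\langle e(\alpha),\bar S_te(\alpha)\rangle}{\|e(\alpha)\|^2}\ge-t\mathcal E(f)-C\sum_x\|a_xf-\alpha(x)f\|^2 .$$

*Proof.* We begin with the standard Donsker–Varadhan argument. Let $\hat e=e(\alpha)/\|e(\alpha)\|$ and $\phi_s=\bar S_s\hat e$. For $s\le t$, the function $\phi_s$ is bounded. It is also bounded away from zero on $\mathcal A^c$, because with positive probability no bond meeting $\Lambda$ rings. With the convention $0/0=0$, the inequality $(v^2/w-v'^2/w')(w-w')\le(v-v')^2$ gives, for $s>0$,

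$$\frac d{ds}\int f^2\log\phi_s\,d\nu=-\mathcal E(f^2/\phi_s,\phi_s)\ge-\mathcal E(f).$$

By Jensen's inequality,

$$\log\langle\hat e,\phi_t\rangle\ge\int f^2\log\frac{\hat e\phi_t}{f^2}\,d\nu\ge-t\mathcal E(f)-\int f^2\log\frac{f^2}{\hat e^2}\,d\nu .$$

The measure $\hat e^2d\nu$ is a Bernoulli product whose densities lie in a compact subset of $(0,1)$ depending only on $\rho$. Apply its logarithmic Sobolev inequality to $f/\hat e$. The last integral is then at most

$$C\sum_x\|f-(1+\alpha(x)\sigma_x)E_xf\|^2=C\sum_x\|E_x(a_xf-\alpha(x)f)\|^2 .\qquad\square$$

## 3. Dependence on the density

For $\theta\in\mathbb C$, let $\kappa(\theta)$ be the bottom of the spectrum of $\Pi(H_0+\bar\theta Q+\theta Q^*)\Pi$ on $L^2_{\mathcal A}$. This function is concave.

**Lemma 3.1.** *The one-sided derivatives $\lambda'_+\le\lambda'_-$ exist at every density. With $q_\pm=\sqrt\chi\,\lambda'_\pm(\rho)$,*

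$$\kappa(\theta)=\lambda+2\min_\pm(q_\pm\operatorname{Re}\theta)+o(|\theta|).\tag{3.1}$$

*Proof.* Consider the unitary operator $O=\prod_{x\in\Lambda}O_x$, where $O_x=\exp(\theta a_x^*-\bar\theta a_x)$. The difference between $OH_0O^*$ and $H_0+\bar\theta Q+\theta Q^*$ has norm at most $C|\theta|^2$. Up to this error, $\kappa(\theta)$ is therefore the infimum of $\mathcal E$ over unit vectors in the range of $O^*\Pi O$.

Now $\Pi$ is a polynomial in the multiplication operators $\eta(x)$, $x\in\Lambda$. In the basis $(1,\sigma_x)$, the operator $\eta(x)$ is the projection onto $(\sqrt\rho,\sqrt{1-\rho})$. So $O_x^*\eta(x)O_x$ is the projection onto a vector $(\sqrt{\rho_\theta},e^{i\varphi}\sqrt{1-\rho_\theta})$, where

$$\rho_\theta=\langle O_x1,\eta(x)O_x1\rangle=\rho+2\sqrt\chi\operatorname{Re}\theta+o(|\theta|).$$

The unitary map $\sigma_S\mapsto e^{-i\varphi|S|}\sigma_S$ removes the phase and preserves $\mathcal E$. Moreover, the matrix of $H_0$ in the basis $\{\sigma_S\}$ does not depend on the density. It follows that

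$$|\kappa(\theta)-\lambda(\rho_\theta)|\le C|\theta|^2 .$$

For real $\theta$ near $0$, the map $\theta\mapsto\rho_\theta$ is an increasing diffeomorphism. The concavity of $\kappa$ thus gives the first assertion, and (3.1) follows. □

A function with one-sided derivatives everywhere has at most countably many corners. This proves the opening assertion of Theorem 1.3.

From now on, $q=q_+$. Take $\bar\theta$ in (3.1) to be a small positive multiple of $\zeta$. We find that for each $\vartheta>0$ there is $C_\vartheta$ such that, for $f\in L^2_{\mathcal A}$,

$$\operatorname{Re}\big(\zeta\langle f,(Q-q)f\rangle\big)\ge-\vartheta\|f\|^2-C_\vartheta\mathcal E_\lambda(f)\qquad\text{if }|\zeta|=1,\ \operatorname{Re}\zeta\ge0.\tag{3.2}$$

**Lemma 3.2.** *Let $f_j,w_j$ be bounded sequences in $L^2_{\mathcal A}$ with $\mathcal E_\lambda(f_j)+\mathcal E_\lambda(w_j)\to0$. If $\limsup\operatorname{Re}\langle f_j,(Q-q)f_j\rangle\le0$, then $\langle w_j,(Q-q)f_j\rangle\to0$.*

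*Proof.* Consider a limit point of the $2\times2$ matrices of the form $\langle\cdot,(Q-q)\cdot\rangle$ on the pair $(f_j,w_j)$. Apply (3.2), with $\zeta=1,i,-i$, to linear combinations of $f_j$ and $w_j$. This shows that the limit matrix is Hermitian and nonnegative. Its first diagonal entry is zero, so its off-diagonal entries vanish. □

**Lemma 3.3.** *If $\mathcal A$ is increasing, then $\lambda(\rho)/\rho$ is nondecreasing. In particular, $\lambda'_+(\rho)\ge\lambda(\rho)/\rho$.*

*Proof.* Let $f\ge0$ be a local unit vector in $L^2_{\mathcal A}$, and let $\mu$ be the marginal of $f^2d\nu_\rho$ on a large box. Then

$$\mathcal E_b(f)=\sum_\xi\Big(\sqrt{\mu(\xi,10)}-\sqrt{\mu(\xi,01)}\Big)^2,$$

where $\xi$ is the configuration off $b$. Keep each particle independently with probability $r\in(0,1)$. This turns $f^2d\nu_\rho$ into $\tilde f^2d\nu_{r\rho}$, where $\tilde f$ is local and vanishes on $\mathcal A$.

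Thinning the two sites of $b$ adds $(1-r)\mu(\xi,11)$ to both masses in the display and then multiplies them by $r$. The sum is thus multiplied by at most $r$. Thinning the other sites cannot increase it, by Hellinger contraction. Hence $\lambda(r\rho)\le r\lambda(\rho)$. □

## 4. The main estimate

Let $N=\sum_{x\notin\Lambda}n_x$. For small $m>0$ and $\theta\ge0$, consider on $L^2_{\mathcal A}$ the operator

$$K=\Pi\big(H_0+mN+\theta(Q+Q^*)\big)\Pi,$$

and let $\kappa=\kappa(m,\theta)$ be the bottom of its spectrum. Testing with local functions shows that $\kappa(m,\theta)\to\kappa(\theta)$ as $m\to0$, and that $\kappa(m,\theta)\to\lambda$ as $(m,\theta)\to0$.

Up to a bounded operator, $K$ is the sum of $mN$ and $\sum_{b\cap\Lambda=\emptyset}h_b$. The latter commutes with $N$ and lies between $0$ and $4dN$. So local functions form a core for $K$, and $m\|Nf\|\le\|Kf\|+C\|f\|$. We can therefore fix a real local unit vector $f=f_{m,\theta}\in L^2_{\mathcal A}$ such that

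$$r:=(K-\kappa)f\qquad\text{satisfies}\qquad\|r\|(1+\|Nf\|)\le m^2.\tag{4.1}$$

In particular, $\mathcal E_\lambda(f)\to0$ as $(m,\theta)\to0$. Put $G_m=\int_0^\infty e^{-ms}p_s\,ds$ and $g=\|G_m\|_2$. Note that $g\ge c$.

**Proposition 4.1.** (i) *For $m$ and $\theta$ small enough, $\sum_z\|a_zf\|^2\le Cg^2$.*

(ii) *Let $d\in\{3,4\}$, and let $(m,\theta)\to0$ in such a way that $\limsup\langle f,Qf\rangle\le q$. Then*

$$\sum_z\|a_zf+qG_m(z)f\|^2=o(g^2).$$

*Proof.* The sites of $\Lambda$ contribute $O(1)$, and $g\to\infty$ in (ii). We may thus restrict all sums over $z$ to $\Lambda^c$. Then $f_z:=a_zf$ belongs to $L^2_{\mathcal A}$. Set

$$M_1=\sum_z\|f_z\|^2,\qquad M_2=\sum_{b=(x,y)}\|a_xa_yf\|^2,\qquad\Sigma=\sum_z\mathcal E(f_z).$$

*Step 1.* We show that for each $\vartheta>0$, and for $m,\theta$ small enough depending on $\vartheta$,

$$M_2\le\vartheta M_1+C_\vartheta,\qquad0\le\Sigma-\lambda M_1\le\vartheta M_1+C_\vartheta.\tag{4.2}$$

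Let $\Sigma'=\sum_z\sum_{b\not\ni z}\mathcal E_b(f_z)$. If $b$ joins $z$ and $y$, then $\mathcal E_b(f_z)=\|a_yf_z\|^2$. Hence

$$\Sigma\le\Sigma'+2M_2.\tag{4.3}$$

For $z\notin b$ we have $\mathcal E_b(f_z)=\langle n_zf,h_bf\rangle$. For $b=(x,y)$ we have $(n_x+n_y)h_b=h_b\ge0$. Since finitely many bonds meet $\Lambda$, it follows that $\Sigma'\le\langle Nf,H_0f\rangle+C$. Also, $Q$ acts on finitely many sites, so $|\langle Nf,(Q+Q^*)f\rangle|\le C(M_1+1)$. By (4.1),

$$\Sigma'\le(\kappa+C\theta)M_1+C.\tag{4.4}$$

As $M_2\le d(M_1+|\Lambda|)$, this gives in particular $\Sigma\le C(M_1+1)$.

For $z\notin\Lambda_{R+1}$, apply (A.2) to $x\mapsto\|a_xf_z\|$ and use (2.1). We get

$$\sum_{b\not\ni z}\mathcal E_b(f_z)\ge\mathcal E^R(f_z)+c\sum_{y\sim z}\|a_yf_z\|^2,$$

with $c$ independent of $R$. Summing over these $z$ and using Lemma 2.1,

$$\Sigma'\ge\lambda M_1-\frac{C(M_1+1)}{\log R}+cM_2-C_R .$$

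Compare this with (4.4), taking first $R$ large and then $m,\theta$ small. This proves the first bound in (4.2). The second follows from (4.3) and (4.4).

*Step 2.* Let $\gamma_z=G_m(\cdot-z)$, so that $(m-\Delta)\gamma_z=\mathbb 1_{\{z\}}$. Since $[a(\gamma_z^\circ),N]=a(\gamma_z^\circ)$, formula (2.3) gives

$$\big[a(\gamma_z^\circ),\,H_0+mN+\theta(Q+Q^*)\big]=a_z-V(\gamma_z)+G_m(z)Q+B_z,$$

where

$$B_z=\sum_{x\in\Lambda}(\gamma_z(x)-\gamma_z(0))Q_x-m\,a(\gamma_z\mathbb 1_\Lambda)+\theta[a(\gamma_z^\circ),Q+Q^*].$$

For each bond $b$,

$$\sum_z|\nabla_b\gamma_z|^2\le\sum_{b'}|\nabla_{b'}G_m|^2\le G_m(0)\le C.\tag{4.5}$$

Therefore $\sum_z\|B_z\|^2\le C(1+(m+\theta)^2g^2)$.

Put $v_z=f_z+qG_m(z)f$. Applying the commutator identity to $f$ and projecting with $\Pi$, we obtain

$$v_z=\Pi\big[V(\gamma_z)-G_m(z)(Q-q)-B_z\big]f+a(\gamma_z^\circ)r-(K-\kappa)a(\gamma_z^\circ)f.\tag{4.6}$$

*Step 3.* Set $W=\sum_z\|v_z\|^2$ and $w=\sum_zG_m(z)v_z$. Then

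$$\|w\|\le gW^{1/2},\qquad M_1+\sum_z\mathcal E(v_z)\le C(W+g^2).$$

We take the scalar product of (4.6) with $v_z$ and sum over $z$. The last term, paired with $f_z$, contributes

$$-\sum_{x,z\notin\Lambda}G_m(x-z)\langle f_z,(K-\kappa)f_x\rangle\le0,$$

because $G_m$ is a positive definite kernel and $K\ge\kappa$.

The other contributions of the last two terms of (4.6) are bounded. Indeed, the operator $\Gamma=\sum_{x,z\notin\Lambda}G_m(x-z)a_x^*a_z$ commutes with $N$ and satisfies $0\le\Gamma\le N/m$. So

$$\Big|\sum_z\langle f_z,a(\gamma_z^\circ)r\rangle\Big|=|\langle\Gamma f,r\rangle|\le m^{-1}\|Nf\|\,\|r\|\le1 .$$

The two pairings with $qG_m(z)f$ are each at most $|q|m^{-2}\|r\|\le|q|$, since $\|G_m\|_1=1/m$.

Finally, (2.2), (4.5) and the Cauchy–Schwarz inequality in $(z,b)$ give

$$\sum_z|\langle v_z,V(\gamma_z)f\rangle|\le C\Big(\sum_z\mathcal E(v_z)\Big)^{1/2}M_2^{1/2}.$$

Altogether,

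$$W\le C(W+g^2)^{1/2}\big(M_2^{1/2}+1+(m+\theta)g\big)+|\langle w,(Q-q)f\rangle|.\tag{4.7}$$

The last term is at most $CgW^{1/2}$. Using (4.2) with a small fixed $\vartheta$, we get $W\le Cg^2$. This proves (i).

In the situation of (ii), (4.2) now gives $M_2=o(g^2)$ and $\Sigma-\lambda M_1=o(g^2)$. Hence $\|w\|\le Cg^2$ and

$$\mathcal E_\lambda(w)^{1/2}\le g(\Sigma-\lambda M_1)^{1/2}+|q|g^2\mathcal E_\lambda(f)^{1/2}=o(g^2).$$

By Lemma 3.2, applied to $f$ and $w/g^2$, the last term of (4.7) is $o(g^2)$. Thus $W=o(g^2)$. □

Let $D(m)=G_0(0)-G_m(0)=\int_0^m\|G_s\|_2^2\,ds$.

**Corollary 4.2.** *Let $d\in\{3,4\}$. There are real local unit vectors $f^{(m)}\in L^2_{\mathcal A}$ such that, as $m\to0$,*

$$\mathcal E_\lambda(f^{(m)})\le CD(m),\qquad\sum_z\|a_zf^{(m)}+qG_m(z)f^{(m)}\|^2=o(\|G_m\|_2^2).$$

*Proof.* Using $f_{m,\theta}$ as a test function, Proposition 4.1(i) gives

$$\kappa(2m,\theta)\le\kappa(m,\theta)+Cm\|G_m\|_2^2 .$$

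Sum this over the masses $2^{-j}m$, $j\ge1$, and use the concavity of $\kappa(\cdot)$:

$$\kappa(m,\theta)\le\kappa(\theta)+CD(m)\le\lambda+2q\theta+CD(m).$$

By (3.1), we can choose $\theta=\theta(m)\to0$, with $\theta/D(m)\to\infty$ so slowly that $\kappa(2\theta)\ge\lambda+4q\theta-D(m)$. Take $f=f^{(m)}=f_{m,\theta}$, and let $y=\langle f,(Q-q)f\rangle$. Then

$$\mathcal E_\lambda(f)+2\theta y\le CD(m),\qquad\mathcal E_\lambda(f)+4\theta y\ge-D(m).$$

Subtracting the second inequality from twice the first bounds $\mathcal E_\lambda(f)$. The first also gives $\limsup y\le0$, so Proposition 4.1(ii) applies. □

## 5. Proof of Theorem 1.2

For $d\ge5$ we have $\|G_m\|_2\le\|G_0\|_2<\infty$. Apply Lemma 2.2 with $\alpha=0$ and $f=f_{m,0}$, and let $m\to0$. Proposition 4.1(i) gives

$$P_\nu(\tau>t)\ge ce^{-\lambda t}\qquad\text{for all }t\ge0 .$$

By the spectral theorem, $e^{\lambda t}\bar S_t1$ converges in $L^2(\nu)$ to the projection $\phi$ of $\mathbb 1_{\mathcal A^c}$ onto $\ker(H-\lambda)$. Hence $\phi\ge0$ and $\|\phi\|^2=\int\phi\,d\nu\ge c$. By reversibility, $dT_t(\nu)/d\nu=\bar S_t1/P_\nu(\tau>t)$. So (1.1) holds with $u=\phi/\|\phi\|^2$.

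Assume now that $\mathcal A$ is irreducible. Let $v\ge0$ be a nonzero element of $\ker(H-\lambda)$, and put $Z=\{v=0\}\cap\mathcal A^c$. For a bond $b$, the operator $H'=H+\Pi T^b\Pi$ corresponds to the process that is also killed when $b$ rings. So $e^{-tH'}$ preserves positivity, and Duhamel's formula gives

$$0=\langle\mathbb 1_Z,e^{-tH}v\rangle\ge\int_0^te^{-\lambda s}\langle\mathbb 1_Z,e^{-(t-s)H'}\Pi T^bv\rangle\,ds .$$

Dividing by $t$ and letting $t\to0$, we find $\langle\mathbb 1_Z,T^bv\rangle=0$. Thus $Z$ is stable under the allowed exchanges, and $\nu(Z)=0$.

If $v\in\ker(H-\lambda)$ is real, then $|v|$ also minimizes the Dirichlet quotient, so $v^+$ and $v^-$ belong to the kernel. Each nonzero real eigenfunction therefore has a strict sign on $\mathcal A^c$. No two of them are orthogonal, so $\lambda$ is simple. A quasi-stationary density in $L^2(\nu)$ is an eigenfunction of $\bar S_t$ that is not orthogonal to $u$, so it equals $u$.

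Finally, let $\mathcal A=\{\sum_\Lambda\eta(x)\ge k\}$, with $\Lambda^c$ connected. A stable set is invariant under finite permutations of $\Lambda^c$. By the Hewitt–Savage law, it depends a.s. only on $\eta|_\Lambda$. A particle of $\Lambda$ closest to $\Lambda^c$ can leave $\Lambda$ along a shortest path by allowed exchanges, provided the exit site is empty, which has positive probability. Repeating this connects every allowed configuration on $\Lambda$ to the empty one. So $\mathcal A$ is irreducible. □

## 6. Proof of Theorem 1.3

Let $d\in\{3,4\}$, and write $\ell=\ell(t)$. Fix $\delta\in(0,1)$ and put $m=\delta/t$. Below, the constants $C$ do not depend on $\delta$, and $t\to\infty$ with $\delta$ fixed. By (A.3), for large $t$,

$$\|G_m\|_2^2\le C\delta^{-1/2}\ell,\qquad tD(m)\le C\delta^{1/2}\ell.\tag{6.1}$$

Lemma 2.2 with $\alpha=0$ and Corollary 4.2 already give $\log P_\nu(\tau>t)=-\lambda t+O(\ell)$. By Lemma 3.3 and particle–hole symmetry, it remains to prove that

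$$\ell^{-1}\log\big(e^{\lambda t}P_\nu(\tau>t)\big)\to-q^2\qquad\text{when }q\ge0.\tag{6.2}$$

### 6.1. Conjugating the semigroup

Let $s_0=\log t$. In this section we use the profiles

$$\gamma_s=p_{s+s_0}*G_m,\qquad0\le s\le t,$$

which solve $\partial_s\gamma_s=\Delta\gamma_s$. Put $\varepsilon_s=(s+s_0)^{1-d/2}$. The Appendix shows that, for $b=(x,y)$,

$$\begin{gathered}0\le\gamma_s\le C\varepsilon_s,\qquad|\nabla_b\gamma_s|\le\frac{C\varepsilon_s}{\sqrt{s_0}+|x|},\qquad|\Delta\gamma_s(x)|\le\frac{C\varepsilon_s}{(\sqrt{s_0}+|x|)^2},\\ \sum_b|\nabla_b\gamma_s|^2\le C\varepsilon_s,\qquad\|\Delta\gamma_s\|_1\le2 .\end{gathered}\tag{6.3}$$

Set $A=\sum_x\gamma_0(x)^2$, $B=\sum_x\gamma_0(x)\gamma_t(x)$ and $I=\int_0^t\gamma_s(0)\,ds$. The Appendix also gives $0\le B\le A\le\|G_m\|_2^2$ and

$$|A-B-\ell|+|I-\ell|\le C\sqrt\delta\,\ell,\qquad\|G_m-\gamma_0^\circ\|_2^2=o(\ell).\tag{6.4}$$

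For $\zeta\in\mathbb C$ and $0\le s\le t$, define

$$\alpha=\zeta\gamma_s^\circ,\qquad\beta=\zeta\gamma_{t-s}^\circ,\qquad U_s=\prod_x\big(1+\alpha(x)a_x^*-\beta(x)a_x\big).$$

At each site,

$$(1+\alpha a^*-\beta a)^{-1}=(1+\alpha\beta)^{-1}(1-\alpha a^*+\beta a).$$

The profiles and their time derivatives are summable. For bounded $\zeta$ and large $t$, the operator $U_s$ is therefore bounded, invertible and norm differentiable in $s$. It commutes with $\Pi$. The commutators of $H_0$ with the finite partial products converge in norm, so $U_s$ and its inverse preserve the domain of $H_0$.

**Lemma 6.1.** *Uniformly for $\zeta$ in bounded subsets of $\{\operatorname{Re}\zeta\ge0\}$,*

$$\log\|U_t^{-1}\bar S_tU_0\|\le-\lambda t-2qI\operatorname{Re}\zeta+o(\ell).$$

*Proof.* Put $\varepsilon=\varepsilon_s+\varepsilon_{t-s}$, which tends to $0$ uniformly in $s$. Let $\psi$ be a unit vector in the domain of $H$, and write $\langle X\rangle=\langle\psi,X\psi\rangle$. It suffices to show that, uniformly in $s$, $\zeta$ and $\psi$,

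$$\operatorname{Re}\langle U_s^{-1}H_0U_s+U_s^{-1}\dot U_s\rangle\ge\lambda+q\big(\gamma_s(0)+\gamma_{t-s}(0)\big)\operatorname{Re}\zeta-o(\varepsilon).\tag{6.5}$$

Indeed, (6.5) bounds the logarithmic derivative of $s\mapsto\|U_s^{-1}\bar S_sU_0\varphi\|$ for any $\varphi$, and $\int_0^t\varepsilon\,ds\le C\ell$.

Call a term *negligible* if, for each $\vartheta>0$ and large $t$, its modulus is at most $\varepsilon(\vartheta+C_\vartheta\mathcal E_\lambda(\psi))$. Any term of size $o(\varepsilon)(1+\mathcal E(\psi))$ is negligible.

*The bond terms.* Let $\omega_b=|\nabla_b\alpha|+|\nabla_b\beta|$. By (6.3), $\omega_b\le C\varepsilon/(1+|x|)$ and $\sum_b\omega_b^2\le C\varepsilon$. Let $u_x$ be the $2\times2$ matrix of the factor of $U_s$ at $x$. Since $h_b$ commutes with $u_y\otimes u_y$, we have $U_s^{-1}h_bU_s=k^{-1}h_bk$, where $k=u_y^{-1}u_x$ acts at the site $x$. Moreover,

$$k=1+X+Y,\qquad X=\nabla_b\alpha\,a_x^*-\nabla_b\beta\,a_x,\qquad\|Y\|\le C\varepsilon\omega_b .$$

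Hence, in operator norm,

$$U_s^{-1}h_bU_s=h_b+[h_b,X]+[h_b,Y]+(X^2h_b-Xh_bX)+O(\varepsilon\omega_b^2).$$

We have $|\langle[h_b,Y]\rangle|\le C\varepsilon\omega_b\mathcal E_b(\psi)^{1/2}$. The two-site operator $X^2h_b-Xh_bX$ has expectation $\nabla_b\alpha\nabla_b\beta$ in the vector $1$. Its expectation in $\psi$ differs from this by at most $C\omega_b^2(\|a_x\psi\|+\|a_y\psi\|)$. By the Cauchy–Schwarz inequality and (2.1), both errors sum to at most $C\varepsilon^{3/2}\mathcal E(\psi)^{1/2}$. So, up to negligible terms,

$$\langle U_s^{-1}H_0U_s\rangle=\mathcal E(\psi)+\langle[H_0,a^*(\alpha)]+[a(\beta),H_0]\rangle+\sum_b\nabla_b\alpha\nabla_b\beta.\tag{6.6}$$

*The time derivative.* With all coefficients evaluated at $x$,

$$U_s^{-1}\dot U_s=\sum_x\frac{\dot\alpha a_x^*-\dot\beta a_x+\beta\dot\alpha+(\alpha\dot\beta-\beta\dot\alpha)n_x}{1+\alpha\beta}.$$

By (6.3), dropping the denominators costs $O(\varepsilon^2)$. By (6.3) and (2.1), the terms in $n_x$ contribute $O(\varepsilon^2\mathcal E(\psi))$. So, up to negligible terms,

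$$\langle U_s^{-1}\dot U_s\rangle=\langle a^*(\dot\alpha)-a(\dot\beta)\rangle+\sum_x\beta\dot\alpha.\tag{6.7}$$

*Cancellations.* The scalar sums in (6.6) and (6.7) add up to $\sum_x\beta(\dot\alpha-\Delta\alpha)$. This is $O(\varepsilon^2)$, since only neighbors of $\Lambda$ contribute. For the other terms we use (2.3), its adjoint and the heat equation. On $\Lambda$, both $\Delta\gamma_s$ and $\gamma_s-\gamma_s(0)$ are $o(\varepsilon_s)$. Up to negligible terms, the sum of (6.6) and (6.7) is therefore

$$\mathcal E(\psi)+\zeta\big\langle\gamma_{t-s}(0)Q+\gamma_s(0)Q^*-V(\gamma_{t-s})-V(\gamma_s)^*\big\rangle .$$

Split $V(\gamma_s)$ according to whether $b\subset\Lambda_R$. By (2.2), (6.3), (2.1) and Lemma 2.1,

$$|\langle V(\gamma_s)\rangle|\le\frac{C_R\,\varepsilon}{\sqrt{s_0}}+C\varepsilon\Big(\mathcal E_\lambda(\psi)+\frac{\mathcal E(\psi)}{\log R}\Big)^{1/2}\mathcal E(\psi)^{1/2}.$$

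Since $R$ is arbitrary, this term is negligible, and so is $\langle V(\gamma_{t-s})\rangle$. Now apply (3.2) in the directions of $\zeta$ and $\bar\zeta$. For each $\vartheta>0$ and large $t$, the left side of (6.5) is at least

$$\lambda+q\big(\gamma_s(0)+\gamma_{t-s}(0)\big)\operatorname{Re}\zeta-\vartheta\varepsilon+(1-C_\vartheta\varepsilon)\mathcal E_\lambda(\psi).$$

The last term is nonnegative for large $t$, which proves (6.5). □

### 6.2. An entire function

For $z\in\mathbb C$, let $e_z=e(-z\gamma_0^\circ)$ and

$$F(z)=E_\nu[e_z(\eta_0)e_z(\eta_t);\tau>t]=\int e_z\,\bar S_te_z\,d\nu .$$

This function is entire, and $F(0)=P_\nu(\tau>t)$. We bound it from above on a disk, and from below at the single point $z=q$.

Let $U_t^{\mathsf T}$ be the transpose of $U_t$ in the basis $\{\sigma_S\}$. Then

$$|F(z)|\le\|U_t^{\mathsf T}e_z\|\,\|U_t^{-1}\bar S_tU_0\|\,\|U_0^{-1}e_z\|.$$

Both vectors here are products over sites. At one site, the transpose and the inverse of $1+\alpha a^*-\beta a$ send $1+v\sigma$ to

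$$1+\alpha v+(v-\beta)\sigma\qquad\text{and}\qquad\frac{1+\beta v+(v-\alpha)\sigma}{1+\alpha\beta},$$

respectively. Take $v=-z\gamma_0^\circ(x)$ and expand the logarithms of the norms to second order. For bounded $z$ and $\zeta$, the remainders add up to $O(\varepsilon_0^2A)=o(\ell)$. Thus

$$\log\big(\|U_t^{\mathsf T}e_z\|\,\|U_0^{-1}e_z\|\big)=A|z+\zeta|^2-B\operatorname{Re}(2z\zeta+\zeta^2)+o(\ell).$$

Choose $\zeta=p-z$ with $p=\max(q,\operatorname{Re}z)$, so that $\operatorname{Re}\zeta\ge0$. Lemma 6.1 gives

$$\log|F(z)|+\lambda t\le p^2(A-B)+B\operatorname{Re}(z^2)-2qI(p-\operatorname{Re}z)+o(\ell).$$

Define

$$\Psi(z)=\frac{\log|F(z)|+\lambda t-B\operatorname{Re}(z^2)}{\ell}+q^2-2q\operatorname{Re}z .$$

By (6.4), for large $t$,

$$\Psi(z)\le\big((\operatorname{Re}z-q)^+\big)^2+C\sqrt\delta\qquad\text{for }|z|\le3q.\tag{6.8}$$

Next, apply Lemma 2.2 with $\alpha=-q\gamma_0^\circ$ and the vector $f^{(m)}$ of Corollary 4.2. In view of (6.1) and (6.4),

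$$\log F(q)+\lambda t\ge q^2A-CtD(m)-o(\ell).$$

Hence, for large $t$,

$$\Psi(q)\ge-C\sqrt\delta.\tag{6.9}$$

### 6.3. Conclusion

Since $\delta$ is arbitrary, (6.8) at $z=0$ is the upper bound in (6.2). If $q=0$, then (6.9) is the lower bound. Assume from now on that $q>0$ and $\delta<\min(q,1/2)$.

The function $\ell\Psi$ is the logarithm of the modulus of an entire function. By Hadamard's three-circles theorem, $\mathcal M(r)=\max_{|z|=r}\Psi(z)$ is convex in $\log r$. From (6.9) and (6.8),

$$\mathcal M(q)\ge-C\sqrt\delta,\qquad\mathcal M\big(q\exp(\delta^{1/4})\big)\le C\sqrt\delta .$$

The slope between these two radii is at most $C\delta^{1/4}$. By convexity,

$$\mathcal M(\delta)\ge-C\delta^{1/4}\log(1/\delta).\tag{6.10}$$

It remains to compare $\mathcal M(\delta)$ with $F(0)$. Let $|z|=\delta$. The bound $|1+v|\le\exp(\operatorname{Re}v+|v|^2/2)$ and Hoeffding's lemma give $\int|e_z|^{2/\delta}d\nu\le e^{CA}$. By Hölder's inequality on path space,

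$$|F(z)|\le F(0)^{1-\delta}\big\langle|e_z|^{1/\delta},\bar S_t|e_z|^{1/\delta}\big\rangle^\delta\le F(0)^{1-\delta}e^{-\delta\lambda t+C\delta A}.$$

Since $0\le B\le A\le C\delta^{-1/2}\ell$, it follows that

$$\mathcal M(\delta)\le(1-\delta)\,\ell^{-1}\log\big(e^{\lambda t}P_\nu(\tau>t)\big)+q^2+C\sqrt\delta .$$

Combine this with (6.10), let $t\to\infty$, and then let $\delta\to0$. This gives the lower bound in (6.2) and completes the proof. □

## Appendix

Hardy's inequality on $\mathbb Z^d$, $d\ge3$, states that for finitely supported $\phi$,

$$\sum_x\frac{\phi(x)^2}{(1+|x|)^2}\le C\sum_b(\nabla_b\phi)^2.\tag{A.1}$$

We also used that, for $z\notin\Lambda_{R+1}$ and $y\sim z$,

$$\phi(y)^2\le C\sum_{b\not\ni z,\ b\not\subset\Lambda_R}(\nabla_b\phi)^2,\tag{A.2}$$

with $C$ depending only on $d$. To see this, take an orthant with apex $y$ on which every coordinate moves away from $0$. It misses $\Lambda_R$. Translate it by one step along one of its directions orthogonal to $z-y$. The new orthant also misses $z$, and its apex $y'$ is a neighbor of $y$. Since $\mathbb N^d$ is transient, $\phi(y')^2$ is at most a constant times the energy of $\phi$ in this orthant. Adding the bond between $y$ and $y'$ gives (A.2).

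Next, $p_s(0)\sim(4\pi s)^{-d/2}$ and $\|G_m\|_2^2=\int_0^\infty se^{-ms}p_s(0)\,ds$. So $G_0$ is square summable for $d\ge5$, while as $m\to0$,

$$\|G_m\|_2^2\asymp\frac{D(m)}m\asymp\begin{cases}m^{-1/2},&d=3,\\ \log(1/m),&d=4.\end{cases}\tag{A.3}$$

For (6.3), we use the standard bound $|\nabla^jp_r(x)|\le C(\sqrt r+|x|)^{-d-j}$ on differences of order $j=0,1,2$, valid for $r\ge1$. It follows by integration by parts in the Fourier representation of $p_r$. Integrating over $r\ge s+s_0$ gives

$$|\nabla^j\gamma_s(x)|\le C\big(\sqrt{s+s_0}+|x|\big)^{2-d-j},$$

which implies the first four bounds. The fifth follows from $\Delta\gamma_s=m\gamma_s-p_{s+s_0}$.

For (6.4), let $\omega(k)=2\sum_i(1-\cos k_i)$ and $\varphi=e^{-s_0\omega}\omega/(m+\omega)$. With integrals taken against normalized Lebesgue measure on $[-\pi,\pi]^d$, we have $A=\int\varphi^2\omega^{-2}$ and $B=\int e^{-t\omega}\varphi^2\omega^{-2}$. Thus $0\le B\le A\le\|G_m\|_2^2$, and

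$$\ell=\int\frac{1-e^{-t\omega}}{\omega^2},\qquad I=\int\frac{1-e^{-t\omega}}{\omega^2}\,\varphi,\qquad A-B=\int\frac{1-e^{-t\omega}}{\omega^2}\,\varphi^2 .$$

Since $0\le1-\varphi\le(1-e^{-s_0\omega})+m/(m+\omega)$, both $\ell-I$ and $\ell-(A-B)$ lie between $0$ and $2\ell(s_0)+2tD(m)$. Similarly, $\|G_m-\gamma_0\|_2^2\le\ell(s_0)$, while $\|\gamma_0-\gamma_0^\circ\|_2\to0$. As $\ell(s_0)=o(\ell(t))$, (6.4) follows from (6.1).
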